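\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\Mr}{\mathcal M_r}
\newcommand{\KK}{\mathcal K}
\newcommand{\Rad}{\mathcal R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Global rigidity of hypersymplectic structures on the four-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hypersymplectic structures on the four-torus without any assumption of symmetry or smallness. On every complex $2$-torus, almost every indefinite K\"ahler class contains exactly one Ricci-flat metric, the flat one. For Diophantine periods with finitely many rational null directions we determine all the structures: they are nonlinear superpositions of plane waves. For rational periods we prove a global Torelli theorem: the structure is determined by its periods and one solution of the linear wave equation on the flat torus.
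\end{abstract}

\maketitle

\section{Introduction}

A hypersymplectic structure on a manifold $M$ consists of a neutral metric $g$ and two anticommuting skew-symmetric endomorphisms $J,E$ of the tangent bundle, with $J^2=-\mathbf 1$ and $E^2=\mathbf 1$, for which
\[ \omega_1=g(J\cdot,\cdot),\qquad \omega_2=g(E\cdot,\cdot),\qquad \omega_3=g(JE\cdot,\cdot) \]
are closed \cite{Hi}. The metric is then K\"ahler and Ricci-flat. In dimension four these are the backgrounds of the $N=2$ string \cite{OV}.

Compact non-flat examples can be built from nilpotent Lie groups, as in the work of Andrada and Dotti \cite{AD}. Much less is known about the set of all such structures on a given compact manifold. By results of Petean \cite{P} and Kamada \cite{K}, a compact hypersymplectic $4$-manifold is a complex torus or a primary Kodaira surface, and Kamada reduced the description of the structures to a scalar equation. On a torus this is
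\begin{equation}\label{MA}
(\omega^0+i\partial\bar\partial\vp)^2=(\omega^0)^2,
\end{equation}
where $\omega^0$ is a constant indefinite $(1,1)$-form. If $\omega^0$ were positive, Calabi's uniqueness theorem would make $\vp$ constant. Here the equation is ultrahyperbolic, and Petean found infinite-dimensional families of solutions on products of elliptic curves. The question of non-flat solutions on other tori was raised by Kamada (see \cite[\S6.3]{DW}, and \cite{DGMY} for related results). Locally there are many solutions, among them the multiphase waves of Ferapontov and Pavlov \cite{FP}.

Our aim is to study the solutions of \eqref{MA} of arbitrary size. The answer is arithmetic. The classes $[\omega_j]$, called the \emph{periods}, determine a constant hypersymplectic structure, and hence a quadratic form $q$ of signature $(2,2)$ on $H^1(M,\ZZ)\cong\ZZ^4$. We call $q$ \emph{rational} if it is a multiple of an integral form, and \emph{Diophantine} if
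\begin{equation}\label{dio}
\sum_{k\in\ZZ^4,\ 0<|q(k)|\le |k|^{-c}}|k|^{-2}<\infty\qquad\text{for every }c>0.
\end{equation}
All rational forms are Diophantine, and so are almost all forms.

We prove that Diophantine periods are those of a non-flat structure if and only if $q$ has a nonzero integral null vector (Theorem \ref{rigid}). In particular, Calabi's uniqueness theorem holds in almost every indefinite class of every complex $2$-torus (Theorem \ref{calabi}). When $q$ is Diophantine and has finitely many rational null directions, every structure is given by an explicit formula with one periodic function for each direction (Theorem \ref{finite}). A rational $q$ may have infinitely many such directions. In that case we attach to each structure a solution of the \emph{linear} wave equation on the flat torus, and show that it is a complete invariant (Theorem \ref{torelli}).

The idea is to use all the complex structures of $M$ at once. They are parametrized by the hyperbolic plane, and in that variable the K\"ahler potentials obey a maximum principle. It forces a nonzero potential to grow exponentially. On the other hand, an intersection argument for twistor discs shows that a large potential is essentially a sum of Fourier modes on which $q$ is very small. An exact $L^2$ identity then allows us to compare the two statements.

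The paper is arranged as follows. In \S2 we introduce the potentials and prove the $L^2$ identity and the maximum principle. The estimate for large potentials occupies \S3. Diophantine periods are treated in \S4 and rational periods in \S5. In \S6 we give examples. For instance, if $n$ is a positive integer, the class of
\[ |dz_1|^2-n\,|dz_2|^2\qquad\text{on }(\CC/\ZZ[i])^2 \]
contains a non-flat Ricci-flat K\"ahler metric if and only if $n$ is a sum of two squares. The cases that remain open are listed in \S7.

\section{The twistor family of a hypersymplectic torus}

In this section we attach to a smooth hypersymplectic structure on a four-torus $M$ a family of K\"ahler potentials, and establish their basic properties. Constants, including those implied by $\lesssim$, may depend on the structure.

For $\zeta\in\CC$ put
\[ \Omega(\zeta)=\tfrac12(1+\zeta^2)\,\omega_1-\zeta\,\omega_2+\tfrac12(1-\zeta^2)\,\omega_3 . \]
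Then $\Omega(\zeta)^2=0$, and the coefficient of $\zeta$ is non-degenerate. Conversely, a real quadratic polynomial of closed $2$-forms with these two properties defines a hypersymplectic structure (\cite{Hi}; see \cite[Proposition 3]{DGMY}).

Let $\Lambda=H_1(M,\ZZ)$, $V=\Lambda\otimes\RR$ and $T=V/\Lambda$. The periods form a constant structure $\Omega^0(\zeta)$ on $V$. Write $\la\,,\ra$ for the determinant on $\RR^2$, extended bilinearly to $\CC^2$. As in the flat model of \cite{AD}, there are coordinates $(a,b)\in\RR^2\oplus\RR^2$ on $V$ in which $\Omega^0$ and its metric are
\[ \Omega^0(\zeta)=d(a^1+\zeta b^1)\wedge d(a^2+\zeta b^2),\qquad q\big((a,b),(a',b')\big)=\la b,a'\ra-\la a,b'\ra. \]
We identify $H^1(M,\ZZ)$ with $\Lambda^*=\{k\in V:q(k,\Lambda)\subset\ZZ\}$ and write $q(k)=q(k,k)$. The totally null planes of $V$ are
\[ V_v=\RR v\oplus\RR v\quad(0\ne v\in\RR^2),\qquad \Pi_h=\{a+hb=0\}\quad(h\in\RR\cup\{\infty\}). \]
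A nonzero null vector lies in exactly one plane of each family. Isomorphisms between structures with the same periods are required to induce the identity on $\Lambda$.

Let $\HH$ be the upper half-plane, with hyperbolic distance $d$ and Laplacian $\Delta=4\ve^2\partial_\zeta\partial_{\bar\zeta}$, where $\ve=\Im\zeta$. We write $r=d(i,\zeta)$, and $\Mr$ for the mean over the circle of radius $r$ about $i$. For $t=(a,b)\in V$ put
\[ w_\zeta(t)=\ve^{-1/2}(a+\zeta b),\qquad |t|_\zeta=|w_\zeta(t)|,\qquad |t|=|t|_i. \]
Then $q(t,t')=\Im\la w_\zeta(t),\overline{w_\zeta(t')}\ra$ and $|t|_\zeta\le e^{d(\zeta,\eta)/2}|t|_\eta$.

For $\zeta\in\HH$ the form $\Omega(\zeta)$ defines a complex structure on $M$ for which it is a holomorphic volume form. Since $b_1=4$, this surface is a complex torus \cite{Ko}. Hence there is a $\Lambda$-equivariant diffeomorphism
\[ y(\zeta,\cdot)=(a,b):\widetilde M\longrightarrow V, \]
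unique up to translation, which pulls $\Omega^0(\zeta)$ back to $\Omega(\zeta)$. It takes the probability measure $\mu$ proportional to $\omega_1^2$ to the Haar measure of $T$. We fix $y(i,\cdot)$ and require $y(\zeta,\cdot)-y(i,\cdot)$ to have mean zero. Put $Z=a+\zeta b$, so that $\Omega(\zeta)=dZ^1\wedge dZ^2$.

In the disc coordinate $\lambda=(i-\zeta)/(i+\zeta)$, with $w=Z(i,\cdot)$, we have
\[ (1+\lambda)Z=w+\lambda\bar w+u(\lambda),\qquad (1+\lambda)^2\,\Omega=\Omega_0+\lambda\Omega_1+\lambda^2\bar\Omega_0=:\widehat\Omega, \]
where $\Omega_0=dw^1\wedge dw^2$ and $\Omega_1=2\omega_1$. Here $u(\lambda):M\to\CC^2$ is the unique solution of mean zero of
\begin{equation}\label{lax}
du\wedge\widehat\Omega=-(dw+\lambda\,d\bar w)\wedge\widehat\Omega .
\end{equation}
On Sobolev spaces of functions of mean zero, the operator on the left is injective, has closed range and is polynomial in $\lambda$. It therefore has local holomorphic left inverses. Thus $u=\sum_{n\ge1}u_n\lambda^n$ is holomorphic with values in $C^\infty(M,\CC^2)$.

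The group $SL(2,\RR)$ acts on $\zeta$ and on the pair $(a,b)$ without changing $q$ or the maps $y$. We may therefore move any $\zeta$ to $i$ by an affine map of $\HH$, and speak of the coordinate $\lambda$ and the coefficients $u_n$ \emph{at} $\zeta$. In these terms
\begin{equation}\label{disc}
w_\zeta\big(y(\lambda,x)-y(\zeta,x)\big)=\frac{u(\lambda)-\lambda\,\overline{u(\lambda)}}{1-|\lambda|^2}.
\end{equation}

The next proof uses the recursion relation of the hyperk\"ahler hierarchy \cite{DM}. Its last step is the familiar argument that an invertible $2$-isometry is unitary (see \cite{AS}).

\begin{prop}\label{stat}
The matrix $\int_M u_n^\alpha\,\bar u_n^\beta\,d\mu$ is real, symmetric and independent of $n\ge1$.
\end{prop}

\begin{proof}
For $n\le0$ put $u_n=-\bar u_{1-n}$. Expanding \eqref{lax} in $\lambda$ and subtracting the conjugate relations, we find that
\[ \Xi_n=u_{n+1}\Omega_0+u_n\Omega_1+u_{n-1}\bar\Omega_0 \]
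is closed for all $n\in\ZZ$. We claim that it is exact. Since $\Xi_{1-n}=-\bar\Xi_n$, we may assume $n\ge1$.

The only nonzero products of $\Omega_0,\Omega_1,\bar\Omega_0$ are $\Omega_0\wedge\bar\Omega_0$ and $\Omega_1^2=-2\,\Omega_0\wedge\bar\Omega_0$. As the $u_n$ have mean zero, $[\Xi_n]$ is orthogonal to the classes of these three forms. It remains to consider
\[ t^{\alpha\beta\gamma}=\int\Xi_n^\alpha\wedge dw^\beta\wedge d\bar w^\gamma . \]
Orthogonality to $[\Omega_1]=[dw^1\wedge d\bar w^2-dw^2\wedge d\bar w^1]$ makes $t$ symmetric in $\beta,\gamma$. Moreover $t^{\alpha\beta\gamma}$ is the coefficient of $\lambda^{n+1}$ in
\[ \int u^\alpha\,\widehat\Omega\wedge dw^\beta\wedge d\bar w^\gamma=-\int u^\alpha\,\widehat\Omega\wedge du^\beta\wedge d\bar w^\gamma, \]
where we used \eqref{lax} and $\int u^\alpha\widehat\Omega\wedge\bar\Omega_0=0$. By Stokes' theorem $t$ is skew in $\alpha,\beta$. Hence $t=0$, which proves the claim.

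Let $G_n$ be the matrix in the statement. The equality $\int\Xi_n^\alpha\wedge\bar\Xi_n^\beta=0$ reads $G_{n+1}-2G_n+G_{n-1}=0$. An affine sequence of positive semidefinite matrices indexed by $\ZZ$ is constant. Finally, $G_0=\bar G_1$.
\end{proof}

\subsection{K\"ahler potentials}
The derivative of $Z$ in $\zeta$ is related to a K\"ahler potential, as in \cite{HKLR}. Put $f=\partial_\zeta Z-b$, a function on $M$ of mean zero. From $b=(Z-\bar Z)/2i\ve$ and $\partial_{\bar\zeta}Z=0$ we obtain
\begin{equation}\label{dy}
\partial_\zeta y=\frac{(-\bar\zeta f,\,f)}{2i\ve},\qquad \partial_{\bar\zeta}f=\frac{\bar f}{2i\ve},\qquad \Delta y=2\Re(\zeta f,-f).
\end{equation}
In terms of the expansion at $i$,
\begin{equation}\label{X}
-2if=(1+\lambda)X,\qquad X=\partial_\lambda u+\frac{\bar\lambda u-\bar u}{1-|\lambda|^2},\qquad \ve=\frac{1-|\lambda|^2}{|1+\lambda|^2}.
\end{equation}
A function of $(\zeta,x)\in\HH\times M$ will also be regarded as a function of $(\zeta,y)\in\HH\times T$. The differential $d$ is always taken at fixed $\zeta$.

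\begin{prop}\label{pot}
There is a unique real function $\vp$, of mean zero for each $\zeta$, such that $d\vp=2\Re\la f,dZ\ra$. It satisfies $\omega_1=\omega_1^0+i\partial\bar\partial\vp(i,\cdot)$. The derivative $\partial_\zeta\vp$ is the same at fixed $x$ and at fixed $y$, and at fixed $x$
\begin{equation}\label{eq}
\Delta\vp=2\vp+2i\ve\la f,\bar f\ra .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta=\la f,dZ\ra$. Since $\partial_\zeta\Omega=d\la b+f,dZ\ra$, we have
\[ \Omega-i\ve\,\partial_\zeta\Omega=y^*(\Omega^0-i\ve\,\partial_\zeta\Omega^0)-i\ve\,d\theta . \]
The left side and the first term on the right are real, and at $\zeta=i$ they equal $\omega_1$ and $\omega_1^0$. Thus $\theta+\bar\theta$ is closed. It is exact because its coefficients on $T$ have mean zero. This gives $\vp$ and the formula for $\omega_1$. By \eqref{dy}, $d\vp(\partial_\zeta y)=\la f,f\ra=0$, which is the assertion about $\partial_\zeta\vp$. Again by \eqref{dy},
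\[ \Delta\theta=\la f+\bar f,dZ\ra-2i\ve\la\bar f,db+df\ra=\theta+\bar\theta-2i\ve\la\bar f,df\ra . \]
Adding the conjugate gives \eqref{eq} up to a function of $\zeta$. That function vanishes, because $\int\la u_1,\bar u_1\ra\,d\mu=0$ by Proposition \ref{stat} applied at $\zeta$.
\end{proof}

By \eqref{dy} we have $d\vp=-q(\Delta y,dy)$, so $\vp$ is unchanged by the action of $SL(2,\RR)$. With $u_1$ taken at $\zeta$ we get $u_1=-2i\sqrt\ve f$ and
\begin{equation}\label{grad}
d\vp(t)=-\Im\la u_1,w_\zeta(t)\ra .
\end{equation}
Write $\vp=\sum_{k\in\Lambda^*}\hat\vp(\zeta,k)e^{2\pi iq(k,y)}$, and for $v\in\RR^2$ put
\begin{align*}
S(\zeta)&=\int|u_1|^2d\mu=4\pi^2\sum|k|_\zeta^2\,|\hat\vp(\zeta,k)|^2,\\
S_v(\zeta)&=\int|\la v,u_1\ra|^2d\mu=4\pi^2\sum|\la v,w_\zeta(k)\ra|^2\,|\hat\vp(\zeta,k)|^2 .
\end{align*}
By \eqref{X}, $S=(1-|\lambda|^2)\int|X|^2d\mu$, and similarly for $S_v$. Since $1-|\lambda|$ is comparable to $e^{-r}$, Proposition \ref{stat} yields
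\begin{equation}\label{energy}
\Mr S\lesssim e^{2r},\qquad S_v(\eta)\lesssim S_v(\zeta)\quad\text{if }d(\zeta,\eta)\le2 .
\end{equation}
The first bound uses Parseval's formula on the circle, and the second the triangle inequality for the expansion at $\zeta$.

We also need a crude pointwise bound. The symbol of \eqref{lax} is bounded below by a multiple of $1-|\lambda|$, and $\|u(\lambda)\|_{L^2}\lesssim(1-|\lambda|)^{-1}$. Elliptic estimates thus bound $\sup|u(\lambda)|$ by a power of $e^r$. Together with \eqref{disc}, \eqref{grad} and Cauchy's estimates, this gives an $N\ge1$ such that, at every $\zeta$,
\begin{equation}\label{crude}
|u_n|\lesssim 2^ne^{Nr},\qquad U(\zeta):=\|\vp(\zeta,\cdot)\|_\infty\lesssim e^{Nr}.
\end{equation}

\subsection{A maximum principle}
We call a continuous function $\Phi$ a \emph{subsolution} if $\Delta\Phi\ge2\Phi$ in the sense of distributions. For this it suffices that at every point $\Phi$ be touched from below by a smooth function satisfying the inequality at that point. Norms $\|\cdot\|_\infty$ are taken over $y\in T$.

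\begin{prop}\label{max}
The function $\|\vp-\psi\|_\infty$ of $\zeta$ is a subsolution in each of the following cases:
\begin{enumerate}
\item[(i)] $\psi$ is the potential of a structure with the same periods, for instance $0$ or a translate of $\vp$;
\item[(ii)] $\psi$ is smooth over an open set of $\HH$, is invariant under translations by a fixed plane $V_v$, and satisfies $\Delta\psi=2\psi$ at fixed $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\zeta_0$, let $|\vp-\psi|$ attain its maximum at $y(\zeta_0,x)$, and write $y(\zeta)=y(\zeta,x)$. It is enough to show that $(\vp-\psi)(\zeta,y(\zeta))$ is annihilated by $\Delta-2$ at $\zeta_0$.

In case (i) let $y'(\zeta)$ be the corresponding map for $\psi$ through the same point. There $d\vp=d\psi$, so the two values of $f$ agree. By \eqref{dy}, $y-y'$ vanishes at $\zeta_0$ together with its first derivatives and its Laplacian. Hence $\psi(\zeta,y(\zeta))$ and $\psi(\zeta,y'(\zeta))$ have the same Laplacian at $\zeta_0$, and we subtract the two equations \eqref{eq}.

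In case (ii), $d\vp$ vanishes on $V_v$ at the point, so $f\in\CC v$ and $\la f,\bar f\ra=0$. By \eqref{dy} the first derivatives and the Laplacian of $y$ lie in $V_v$. They therefore do not contribute to the Laplacian of $\psi(\zeta,y(\zeta))$.
\end{proof}

We recall some facts about $\Delta-2$. Let $P(\zeta,\xi)=(1-|\lambda|^2)/|\xi-\lambda|^2$, where $|\xi|=1$. Then $P^2$ is a solution, and its Fourier coefficients on the circle of radius $r$ have moduli $|\lambda|^{|n|}(|n|+\cosh r)$. It follows that $\cosh R$ times the Poisson kernel of the disc of radius $R$ tends to $P^2$ as $R\to\infty$. For a subsolution $\Phi\ge0$ we therefore have:
\begin{enumerate}
\item[(A)] If $\Mr\Phi=O(e^r)$, then $\Phi\le\int P(\cdot,\xi)^2d\nu(\xi)$ for every weak limit $\nu$ of the measures $\Phi\,d\vartheta/(2\pi\cosh r)$ on the circles, where $\vartheta=\arg\lambda$. In particular, $\Mr\Phi=o(e^r)$ implies $\Phi=0$.
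\item[(B)] The function $\Phi^*(\zeta)=\sup_{B(\zeta,2)}\Phi$ satisfies $\Mr\Phi^*\lesssim\mathcal M_{r+3}\Phi$, by the mean value inequality.
\end{enumerate}
The formula in (A) holds with equality for a complex solution with $\Mr|\Phi|=O(e^r)$.

\section{An a priori estimate}

We show in this section that a large potential is nearly constant on large ellipsoids, and deduce that its relevant frequencies are nearly null.

Fix $\zeta$ with $r$ large, and a number $A\ge e^{r/16}\big(U^*(\zeta)+e^{r/2}\big)$. Put
\[ \rho=e^{-r/8},\qquad K=A\rho^2,\qquad \delta=C_0A\rho, \]
where $C_0$ is a large constant chosen below. The other constants in the proof of Proposition \ref{tube} do not depend on $C_0$. Let $d(\zeta,\eta)\le1$. We use $\lambda$ and $u_n$ at $\eta$, and identify $V$ with $\CC^2$ by $w_\eta$. The \emph{disc} through $y(\eta,x)$ is the map $D(\lambda)=y(\lambda,x)$, $|\lambda|\le\rho$.

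\begin{lem}\label{area}
On every disc, $|\vp(\eta,D(\lambda))-\vp(\eta,D(0))|\le\delta$. Moreover
\[ |\la u_m,u_n\ra|+|\la u_m,\bar u_n\ra|\le C_{m,n}A\qquad(m,n\ge1). \]
\end{lem}

\begin{proof}
Fix $x$. By \eqref{X} and \eqref{crude}, all derivatives of the last term of \eqref{eq} are $O(e^{2Nr})$ on $B(\eta,1)$. Hence the $C^l$ norm of $\vp(\cdot,x)$ on $B(\eta,\frac12)$ is at most $C_le^{2Nr}$, for every $l$. By interpolation with the $C^0$ norm, the $C^j$ norm is at most $C_{j,l}(U^*+1)e^{2Nrj/l}$. For large $l$ this is $O(A)$. The bound on first derivatives holds at fixed $y$ too, by Proposition \ref{pot}. The first assertion follows if $C_0$ is large.

By \eqref{eq}, every Taylor coefficient of $\la X,\bar X\ra$ at $\lambda=0$ is $O(A)$. For $m\ge n$, formula \eqref{X} shows that the coefficient of $\lambda^{m-1}\bar\lambda^{n-1}$ is $mn\la u_m,\bar u_n\ra$ plus a linear combination of pairings of the $u_j,\bar u_j$ with $j<m$. Also
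\[ |\la u_m,u_n\ra|^2=\la u_m,\bar u_m\ra\la u_n,\bar u_n\ra-\la u_m,\bar u_n\ra\la u_n,\bar u_m\ra . \]
The second assertion follows by induction on $m$.
\end{proof}

Let $N_1=N+1$. A \emph{frame} will be a Euclidean norm $|\cdot|_*$ on $\RR^2$ of determinant one, which differs from the standard norm by a factor at most $e^{N_1r}$. We extend it to a Hermitian norm on $\CC^2$. By \eqref{crude} there is a fixed $n_0$ such that the terms $u_n\lambda^n$ with $n>n_0$ contribute at most $e^{-r}$ to a disc, in any frame. We refer to this contribution as the \emph{tail}.

\begin{lem}\label{wind}
\textup{(i)} Let $v\in\RR^2$ with $|v|\le e^{N_1r}$, and suppose $\ell=\max_{n\le n_0}|\la v,u_n\ra|\rho^n\ge1$. On some circle $|\lambda|=\rho'\le\rho$, the function $\la v,D(\lambda)-D(0)\ra$ has modulus $\gtrsim\ell$ and nonzero winding number.

\textup{(ii)} Suppose $\ell=\max_{n\le n_0}|u_n|_*\rho^n\ge2$ in some frame. There is a real orthonormal basis $v,v^\perp$ of that frame in which $D-D(0)=\alpha v+\beta v^\perp$, where $\alpha$ satisfies the conclusion of \textup{(i)} and $|\beta|\lesssim K/\ell$ apart from the tail.
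\end{lem}

\begin{proof}
(i) By compactness, a polynomial of degree at most $n_0$ whose largest coefficient has modulus $1$ is bounded below by a constant on some circle of radius in $[\frac12,1]$. Apply this, after rescaling, to $\sum_{n\le n_0}\la v,u_n\ra\lambda^n$. Its winding number is positive because it vanishes at $0$. By \eqref{disc} it differs from $\la v,D-D(0)\ra$ by $O(\rho\ell+e^{-r})$.

(ii) Let the maximum be attained at $n$, and let $v$ be the direction of the longer of $\Re u_n$ and $\Im u_n$. Then (i) applies to $\alpha=\pm\la v^\perp,D-D(0)\ra$. For $j\le n_0$, Lemma \ref{area} gives $|\la v,u_j\ra|\rho^j\lesssim A\rho^{j+n}/\ell\le K/\ell$. Since $v$ is real, \eqref{disc} gives the same bound for $\beta$.
\end{proof}

Thus long discs are almost straight. Discs on which $\vp$ takes very different values cannot meet, and in dimension four this is a strong restriction.

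\begin{prop}\label{tube}
For every $y$ there is a frame such that
\[ |\vp(\eta,y+t)-\vp(\eta,y)|\le6\delta\qquad\text{whenever }|t|_*\le\tfrac14\sqrt K . \]
\end{prop}

\begin{proof}
Put $\psi(t)=\vp(\eta,y+t)-\vp(\eta,y)$, and let $R$ be the largest radius such that $|\psi|\le\delta$ for $|t|_\eta\le R$. If $R\ge\sqrt K$ the standard norm works. Otherwise, \eqref{grad} gives a point of this ball where $|u_1|\ge\delta/R$. In particular $\sqrt K/R\le\delta/R\le e^{N_1r}$. The disc $D_1$ through that point has $\ell\ge C_0K/R$ in the standard norm. Take $v,v^\perp$ from Lemma \ref{wind}(ii) and introduce coordinates $z=(z_1,z_2)$ by
\[ t=(K/R)\,z_1v+R\,z_2v^\perp . \]
Then $|t|_*=\sqrt K\,|z|$ is a frame. In these coordinates:
\begin{itemize}
\item $|\psi|\le\delta$ on the set $D_0=\{z_1=0,\ |z_2|\le1\}$;
\item $|\psi|\le2\delta$ on $D_1$, and $D_1=D_1(0)+(\alpha_1,\beta_1)$ with $|D_1(0)|\le1$;
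\item $|\beta_1|\lesssim1/C_0$, and on some circle $\alpha_1$ has modulus $\gtrsim C_0$ and nonzero winding number.
\end{itemize}

Suppose that $|\psi(z)|>6\delta$ with $|z|\le\frac14$. The segment from $(0,z_2)$ to $z$ contains a point where $|\psi|\ge5\delta$ and $|u_1|_*\ge\delta/\sqrt K$. On the disc $D_2$ through it we have $|\psi|\ge4\delta$, so $D_2$ meets neither $D_0$ nor $D_1$. In the new frame $D_2$ has $\ell\ge C_0\sqrt K$. Hence, in the coordinates $z$,
\[ D_2=D_2(0)+\alpha_2(\cos\gamma,\sin\gamma)+\beta_2(-\sin\gamma,\cos\gamma),\qquad |D_2(0)|\le\tfrac14, \]
where $\gamma$ is real and $\alpha_2,\beta_2$ have the properties listed for $\alpha_1,\beta_1$. Take $C_0$ large.

If $|\sin\gamma|\le\frac1{10}$, the first coordinate of $D_2$ has nonzero winding number and therefore vanishes somewhere. At that point $|\alpha_2|\le1$, so the second coordinate has modulus less than $1$. Thus $D_2$ meets $D_0$.

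If $|\sin\gamma|>\frac1{10}$, use the basis $(1,0),(\cos\gamma,\sin\gamma)$. In it,
\[ D_1(\lambda_1)-D_2(\lambda_2)=\big(\alpha_1(\lambda_1),-\alpha_2(\lambda_2)\big)+O(1). \]
On the bidisc bounded by the two circles, the degree of this map over $0$ is the product of the two winding numbers. Thus $D_2$ meets $D_1$. Both cases are impossible.
\end{proof}

Given $y$ and this frame, call $k\in\Lambda^*$ \emph{short} if $0<|k|_*^2\le1/\rho K$. Since $\rho K\ge e^{3r/16}$, short vectors have $|k|_\eta\le e^{N_1r}$ and belong to
\[ \KK_r=\{k\in\Lambda^*\setminus\{0\}:\ |q(k)|\le e^{-r/8},\ |k|\le e^{(N_1+1)r}\}. \]
Take a fixed smooth probability density on the unit ball with non-negative Fourier transform, and rescale it to a density $\chi$ on $|t|_*\le\frac14\sqrt K$. The norm $|\cdot|_*$ is its own dual with respect to $q$, so $\hat\chi(k)\le C_n(1+\sqrt K|k|_*)^{-n}$ for all $n$. For $s\ge1$ there are at most $e^{Cr}s^4$ lattice vectors with $\sqrt K|k|_*\le s$. Nonzero vectors that are not short have $\sqrt K|k|_*>e^{r/16}$, so the sum of $\hat\chi$ over them is $O(e^{-nr})$ for every $n$. Convolving $\vp$ with $\chi$ now gives
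\begin{equation}\label{four}
|\vp(\eta,y)|\le7\delta+\sum_{k\text{ short}}|\hat\vp(\eta,k)| .
\end{equation}
If $t$ is $q$-orthogonal to all short vectors, Poisson summation gives $\sum_{\gamma\in\Lambda}\chi(t+\gamma)>0$. For such $t$ we conclude that
\begin{equation}\label{inv}
|\vp(\eta,y+t)-\vp(\eta,y)|\le6\delta .
\end{equation}

Finally we average over circles. If $w=w_i(k)$ and $\lambda$ is centred at $i$, then $|k|_\zeta^2=|w+\lambda\bar w|^2/(1-|\lambda|^2)$. An elementary integration gives
\begin{equation}\label{mean}
\Mr|k|_\zeta^{-2}=\big(|k|^4+q(k)^2\sinh^2r\big)^{-1/2}\le|k|^{-2}.
\end{equation}
We have now proved the main part of the following statement.

\begin{thm}\label{apriori}
For large $r$, and for any set $\KK\subset\Lambda^*\setminus\{0\}$,
\begin{gather}
U(\zeta)\lesssim e^{-r/16}U^*(\zeta)+e^{r/2}+\sum_{k\in\KK_r}|\hat\vp(\zeta,k)|,\label{U}\\
\Mr\sum_{k\in\KK}|\hat\vp(\zeta,k)|\lesssim e^r\Big(\sum_{k\in\KK}|k|^{-2}\Big)^{1/2}.\label{CS}
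\end{gather}
If $\sum_{\KK_r}|k|^{-2}\lesssim e^{2cr}$ with $c\ge0$, then $\Mr U^*\lesssim e^{(1+c)r}$.
\end{thm}

\begin{proof}
The first inequality is \eqref{four} with the least allowed $A$. The second follows from \eqref{energy}, \eqref{mean} and the Cauchy--Schwarz inequality. With (B) they give $\Mr U\lesssim e^{-r/16}\mathcal M_{r+3}U+e^{(1+c)r}$. Starting from \eqref{crude}, finitely many applications of this inequality give the last assertion.
\end{proof}

\section{Diophantine periods}

Here we apply Theorem \ref{apriori} under condition \eqref{dio}. The non-null elements of $\KK_r$ occur in the series \eqref{dio} for a fixed $c$, and each of them leaves $\KK_r$ as $r\to\infty$. Hence, for Diophantine $q$,
\begin{equation}\label{tail}
\sum_{k\in\KK_r,\ q(k)\ne0}|k|^{-2}\longrightarrow0 .
\end{equation}

\begin{thm}\label{rigid}
Let $q$ be Diophantine. If $\Lambda^*$ has no nonzero null vector, every hypersymplectic structure with these periods is isomorphic to the constant one. Otherwise there is an infinite-dimensional family of non-flat structures with these periods.
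\end{thm}

\begin{proof}
In the first case Theorem \ref{apriori} gives $\Mr U^*\lesssim e^r$, and then \eqref{U}, \eqref{CS} and \eqref{tail} give $\Mr U=o(e^r)$. Since $U$ is a subsolution, $\vp=0$ by (A). By Proposition \ref{pot}, the map $y(i,\cdot)$ identifies $\omega_1$ with $\omega_1^0$. It identifies $\Omega(i)=\omega_3-i\omega_2$ with $\Omega^0(i)$ by construction.

In the second case choose coordinates in which a null vector $k$ has $q(k,\cdot)=a^2$, the second component of $a$. For any smooth function $F$ on $\RR/\ZZ$, the forms $\Omega^0(\zeta)+F''(a^2)\,da^2\wedge db^2$ define a structure with the given periods. Its metric is the pp-wave $q+2F''(a^2)(db^2)^2$, as in \cite{P,DW}. Its curvature is a nonzero multiple of $F''''$, so it is flat only for constant $F$.
\end{proof}

\subsection{Superposition of waves}
Let $k_1,\dots,k_m\in\Lambda^*$ be primitive null vectors, no two of them in the same plane $\Pi_h$. Using $SL(2,\RR)$ we may write $k_j=(-h_jv_j,v_j)$ with distinct real $h_j$, so that $q(k_j,(a,b))=\la v_j,a+h_jb\ra$. Put
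\[ P_j=\frac{\ve}{|\zeta-h_j|^2},\qquad \kappa_{jl}=\frac{\la v_j,v_l\ra}{h_j-h_l}\quad(j\ne l),\qquad\kappa_{jj}=0. \]
Suppose that, with real coefficients,
\begin{equation}\label{poles}
Z=a_0+\zeta b_0+\sum_j\frac{p_j}{\zeta-h_j}.
\end{equation}
Then $f=2i\sum P_jp_j/(\zeta-h_j)$, and for $t=(t_a,t_b)\in V$,
\begin{equation}\label{dphi}
d\vp(t)=4\sum_jP_j^2\,\la p_j,t_a+h_jt_b\ra .
\end{equation}
If moreover $p_j=\sigma_jv_j$ for all $j$, let $s_j$ be the value of $\la v_j,Z\ra$ at $h_j$, and let $x=(a_0,b_0)$. Direct substitution gives
\begin{equation}\label{phase}
s_j=q(k_j,x)+\sum_l\kappa_{jl}\sigma_l,\qquad q(k_j,y)=s_j-\sum_l\kappa_{jl}\sigma_lP_l/P_j .
\end{equation}
In this case $dZ^1\wedge dZ^2$ has at most a simple pole at $h_j$, with residue $d\sigma_j\wedge ds_j$.

Now let $F_1,\dots,F_m$ be smooth functions of mean zero on $\RR/\ZZ$. We call them \emph{admissible} if the system
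\begin{equation}\label{system}
s_j=q(k_j,x)+\sum_l\kappa_{jl}F_l'(s_l),\qquad j=1,\dots,m,
\end{equation}
has a smooth solution $s:T\to(\RR/\ZZ)^m$. By the contraction principle this holds when the $F_j''$ are small. Given a solution, define $Z$ by \eqref{poles} with $p_j=F_j'(s_j)v_j$. All residues vanish, so $\Omega=dZ^1\wedge dZ^2$ is a real quadratic polynomial. Its coefficient of $\zeta$ is that of $\Omega^0$. It is therefore a hypersymplectic structure on $T$ with periods $\Omega^0$, which we call the \emph{superposition} of the $F_j$. Locally it is a multiphase solution of the kind studied in \cite{FP}.

Letting $\zeta\to h_j$ in \eqref{phase} shows that $s_j$ is uniformly distributed in $\RR/\ZZ$ with respect to $\mu$, because $q(k_j,y)$ is. Hence $p_j$ has mean zero and $Z$ is normalized as in \S2. By \eqref{dphi} and \eqref{phase}, up to a function of $\zeta$,
\[ \vp=4\sum_jP_j^2F_j(s_j)-2\sum_{j,l}\kappa_{jl}P_jP_l\,F_j'(s_j)F_l'(s_l). \]
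The products $P_jP_l$ with $j\ne l$ are bounded on $\HH$, so
\begin{equation}\label{asym}
\vp(\zeta,y)=4\sum_jP_j^2\,F_j\big(q(k_j,y)\big)+O(1).
\end{equation}
By Proposition \ref{max}(i) and (A), two superpositions are therefore isomorphic if and only if their data are related by $\widetilde F_j=F_j(\cdot+q(k_j,t))$ for some $t\in V$.

\begin{thm}\label{finite}
Suppose that $q$ is Diophantine and that $\pm k_1,\dots,\pm k_m$ are all the primitive null vectors of $\Lambda^*$. Then every hypersymplectic structure with these periods is isomorphic to the superposition of admissible functions $F_1,\dots,F_m$, which are unique up to a translation of $T$.
\end{thm}

\begin{proof}
No two $k_j$ span a null plane, so the notation above applies and $\Lambda^*\cap\Pi_{h_j}=\ZZ k_j$. Uniqueness has just been shown. We prove existence in three steps.

\emph{Step 1: $Z$ has the form \eqref{poles}.} By Theorem \ref{apriori} and \eqref{tail}, $\Mr U^*\lesssim e^r$, and all terms on the right of \eqref{U} other than the null modes have mean $o(e^r)$. The null modes contribute $\lesssim S^{1/2}\sum P_j^{1/2}$. Over a closed arc of directions avoiding the $h_j$, this has integral $O(e^{r/2})$. Thus (A) gives
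\[ U\lesssim\sum_jP_j^2 . \]
Consider the subsolutions $\Phi_t=\|\vp(\zeta,\cdot+t)-\vp(\zeta,\cdot)\|_\infty$. Near a real point $h$ different from the $h_j$ they tend to zero at the real axis, so their extensions by zero are subharmonic. By \eqref{crude}, $\Phi_t/|t|$ is bounded by a fixed power of $1/|\Im\zeta|$, uniformly in $t$. A family of subharmonic functions with such a majorant is locally uniformly bounded above \cite{Do}. Hence $d\vp$, and so $\Re f$, is bounded near $h$.

Since $\partial_\ve b=\Re f/\ve$, we get $\Im Z=\ve b\to0$. By reflection, $Z(\cdot,x)$ extends holomorphically across $h$. The same argument in the coordinate $-1/\zeta$ shows that $Z/\zeta$ is regular at infinity. By the polynomial bounds, the singularities at the $h_j$ are poles of bounded order. They are simple, because the $u_n$ are bounded in $L^2$.

The coefficients in \eqref{poles} are real and smooth, the $p_j$ are periodic of mean zero, and $x=(a_0,b_0)$ is equivariant. The coefficient of $\zeta$ in $\Omega$ is $da_0^1\wedge db_0^2-da_0^2\wedge db_0^1$, and it is non-degenerate. So $x$ is a diffeomorphism from $M$ to $T$.

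\emph{Step 2: $p_j$ is a multiple of $v_j$.} By \eqref{dphi}, the functions $P_j^{-2}\vp(\zeta,\cdot)$ are uniformly Lipschitz on $T$ as $\zeta\to h_j$, and their limits are invariant under $\Pi_{h_j}$. This plane is dense in the subtorus $q(k_j,\cdot)=0$. Thus, if $q(k_j,t)=0$, then $\Phi_t=o(P_j^2)$ as $\zeta\to h_j$. We also have $\Phi_t\lesssim|t|\sum_lP_l^2$ by \eqref{dphi}. Hence (A) gives
\[ \Phi_t\lesssim|t|\sum_{l\ne j}P_l^2 . \]
Let $t\to0$ along a line, and then let $\zeta\to h_j$ in \eqref{dphi}. We find that $\la p_j,t_a+h_jt_b\ra=0$ whenever $\la v_j,t_a+h_jt_b\ra=0$. So $p_j=\sigma_jv_j$.

\emph{Step 3: $\sigma_j$ is a function of $s_j$.} We have $d\sigma_j\wedge ds_j=0$, and $s_j$ is uniformly distributed by \eqref{phase}. Suppose that $ds_j=0$ at some point. If $d\sigma_j=0$ there too, then $\Omega(h_j)$ vanishes at that point, which is impossible. Otherwise $s_j$ is locally a function of $\sigma_j$ with a critical point, and this contradicts uniform distribution.

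So $s_j:M\to\RR/\ZZ$ is a submersion. Its fibres are connected because $k_j$ is primitive. Hence $\sigma_j$ is a smooth function of $s_j$ of mean zero, say $F_j'(s_j)$, and \eqref{phase} becomes \eqref{system}.
\end{proof}

\section{Rational periods}

In this section $q$ is rational. We shall see that, far out in $\HH$, the potential is close to a solution of a linear equation.

\begin{thm}\label{torelli}
For every hypersymplectic structure with rational periods, the limit
\[ \Rad(y)=\lim_{r\to\infty}\frac{\Mr\,\vp(\cdot,y)}{\cosh r} \]
exists uniformly on $T$. Its Fourier coefficients vanish outside the null cone, that is, $\Rad$ is a weak solution of the wave equation of the flat metric $q$. Two structures with the same rational periods are isomorphic if and only if their functions $\Rad$ differ by a translation of $T$.
\end{thm}

We begin with two counting estimates. First, for every $c>0$ and uniformly in $j$,
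\begin{equation}\label{count}
\#\{k\in\Lambda^*:|k|\le R,\ q(k)=j\}\le C_cR^{2+c}\qquad(R\ge1).
\end{equation}
To see this, diagonalize a multiple of $q$ over $\mathbb Q$, fix the two negative variables, and apply the divisor bound to the remaining definite binary form. For large $r$ all elements of $\KK_r$ are null. So Theorem \ref{apriori} gives $\Mr U^*\lesssim e^{33r/32}$.

Second, consider the $h$ for which $\Lambda^*\cap\Pi_h$ has rank two. The reciprocal of the covolume of this lattice for $|\cdot|_\zeta$ is $c_hP(\zeta,\xi_h)$. Here $\xi_h$ is the boundary point corresponding to $h$, and the constants $c_h$ are bounded. Put $\Theta=1+\sup_hc_hP(\cdot,\xi_h)$. Distinct planes $\Pi_h$ are complementary, so the product of two covolumes is at least the covolume $c_0$ of $\Lambda^*$, which does not depend on $\zeta$. The horodiscs $\{c_hP>c_0^{-1/2}\}$ are therefore disjoint.

Their Euclidean diameters in the unit disc are comparable to $c_h$, so at most $O(2^j)$ of them have $2^{-j-1}<c_h\le2^{-j}$. Only those with $c_h\gtrsim e^{-r}$ meet the circle of radius $r$. Since $\Mr P=1$, we obtain $\Mr\Theta\lesssim1+r$.

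We now apply \S3 with $A=e^{r/16}\big(U^*(\zeta)+e^{r/2}\Theta(\zeta)\big)$. Then $\delta$ is a function of $\zeta$, and
\begin{equation}\label{delta}
\Mr\delta\lesssim e^{31r/32},\qquad \rho K\ge e^{3r/16}\,\Theta(\zeta).
\end{equation}

\begin{lem}\label{lin}
For large $r$ there is a function $\psi$ on $B(\zeta,1)\times T$ with $\Delta\psi=2\psi$ at fixed $y$ and $|\vp-\psi|\le24\,\delta(\zeta)$.
\end{lem}

\begin{proof}
Let $d(\zeta,\eta)\le1$. We first observe:
\begin{enumerate}
\item[$(*)$] null vectors $k,k'\in\Lambda^*$ with $|\la w_\eta(k),w_\eta(k')\ra|\le1/\rho K$ lie in a common plane $V_v$.
\end{enumerate}
Indeed, $q(k,k')=0$ by rationality. If they lay in no common $V_v$, they would span a plane $\Pi_h$. The quantity in $(*)$ would then be the area of their parallelogram, which is at least $1/\Theta(\eta)$. This contradicts \eqref{delta}.

For each $y$, the short vectors therefore lie in a plane $V_{v(y)}$. By \eqref{inv}, $\vp(\eta,\cdot)$ stays within $6\delta$ of $\vp(\eta,y)$ on $y+V_{v(y)}$. Distinct planes $V_v$ are complementary, so the values of $\vp$ at two points with different planes differ by at most $12\delta$.

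Call $\eta$ \emph{active} if the oscillation of $\vp(\eta,\cdot)$ exceeds $24\delta$. In that case every value differs from the maximum or from the minimum by more than $12\delta$. Hence the plane $V_v$, with $|v|=1$, is the same for all $y$. Put $\Lambda_v=\Lambda^*\cap V_v$. By \eqref{four},
\begin{equation}\label{five}
5\delta\le\sum_{k\in\Lambda_v,\ 0<|k|_\eta\le e^{N_1r}}|\hat\vp(\eta,k)| .
\end{equation}
Let $k_v$ be a shortest nonzero vector of $\Lambda_v$, and let $T_v$ be the closure of $V_v$ in $T$. We claim that
\begin{equation}\label{align}
|k_v|_\eta\,|\la v,u_1\ra|\lesssim1/\rho\qquad\text{on all of }M.
\end{equation}
The map $t\mapsto\la v,w_\eta(t)\ra$ identifies $V/V_v$ isometrically with $\CC$. The closure of the image of $\Lambda$ is the group dual to $\Lambda_v$, so it is $O(1/|k_v|_\eta)$-dense. If \eqref{align} failed by a large factor at some point, Lemma \ref{wind}(i), applied to $|k_v|_\eta v$, would show that the disc through that point meets every coset of $T_v$. The oscillation of $\vp(\eta,\cdot)$ would then be at most $14\delta$. This proves the claim.

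Suppose that $\eta'$ is another active point of the closed unit ball, with a different plane $V_{v'}$. By \eqref{align} at $\eta'$ and \eqref{energy}, $S_{v'}(\eta)\lesssim(\rho|k_{v'}|_\eta)^{-2}$. For $k\in V_v$ we have $|\la v',w_\eta(k)\ra|=|k|_\eta|\la v,v'\ra|$. Since $\Lambda_v$ has rank at most two and $|k_v|_\eta\gtrsim e^{-r/2}$, the sum of $|k|_\eta^{-2}$ over the range in \eqref{five} is $\lesssim r/|k_v|_\eta^2$. The Cauchy--Schwarz inequality in \eqref{five} now gives
\[ |\la w_\eta(k_v),w_\eta(k_{v'})\ra|=|k_v|_\eta|k_{v'}|_\eta|\la v,v'\ra|\lesssim\frac{\sqrt r}{\rho\delta}\le\frac{\sqrt r}{K}. \]
For large $r$ this contradicts $(*)$.

Thus all active points share one plane $V_v$; if there are none, take any $v$. On the closed unit ball, $\vp$ is within $24\delta$ of its average over $T_v$. Let $\psi$ solve $\Delta\psi=2\psi$ at fixed $y$, with this average as its boundary value. Proposition \ref{max}(ii) gives $|\vp-\psi|\le24\delta$.
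\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
All operations in $\zeta$ are now performed at fixed $y$. Let $\tilde\vp$ be the convolution of $\vp$ on $\HH$ with a smooth radial kernel supported in the unit ball, normalized so that it reproduces the solutions of $\Delta\psi=2\psi$. By Lemma \ref{lin}, for large $r$,
\[ \|\tilde\vp-\vp\|_\infty+\|(\Delta-2)\tilde\vp\|_\infty\lesssim\delta . \]
Put $s=31/32$. The Green operator $(2-\Delta)^{-1}$ has a positive kernel and commutes with rotations. The radial eigenfunction of $\Delta$ with eigenvalue $s(s+1)<2$ is positive and comparable to $e^{sr}$. Hence the Green operator preserves the class of locally bounded non-negative functions with circle means $O(e^{sr})$. By \eqref{delta},
\[ L=\tilde\vp+(2-\Delta)^{-1}(\Delta-2)\tilde\vp \]
is a well-defined $C(T)$-valued function, and
\[ \Delta L=2L,\qquad \Mr\|\vp-L\|_\infty\lesssim e^{sr}. \]
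Since $\Mr L=L(i,\cdot)\cosh r$, the limit $\Rad$ exists and equals $L(i,\cdot)$.

Next we use $|\hat\vp(\zeta,k)|\le S^{1/2}/|k|_\zeta$. If $q(k)\ne0$, then \eqref{energy} and \eqref{mean} give $\Mr|\hat L(\cdot,k)|=o(e^r)$, so $\hat L(\cdot,k)=0$. If $0\ne k\in\Pi_h$, the same mean is $O(e^r)$. In that case $|k|_\zeta^{-2}$ is a multiple of $P(\zeta,\xi_h)$, so the limit measure in (A) is carried by $\xi_h$. Hence
\[ \hat L(\zeta,k)=\hat\Rad(k)\,P(\zeta,\xi_h)^2 . \]
Thus $\Rad$ solves the wave equation and determines $L$.

If two structures have the same $\Rad$, their potentials satisfy $\Mr\|\vp-\vp'\|_\infty=o(e^r)$. They coincide by Proposition \ref{max}(i) and (A), and the structures are isomorphic by Proposition \ref{pot}. Finally, the only choice made in defining $\Rad$ was a translation of $y(i,\cdot)$.
\end{proof}

\begin{rem}
By \eqref{asym}, a superposition has $\Rad=4\sum(1+h_j^2)^{-2}F_j(q(k_j,y))$. Hence every finite sum of sufficiently small smooth plane waves of mean zero, no two of them in the same plane $\Pi_h$, is the invariant of exactly one structure.
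\end{rem}

\section{Explicit examples}

We first check that condition \eqref{dio} is usually satisfied, and then consider two particular cases.

\begin{prop}\label{ae}
Let $\mathcal Q$ be a linear space of quadratic forms on $\RR^4$. Suppose that $\mathcal Q$ contains a definite form, or that it is spanned by integral forms and contains one of signature $(2,2)$. Then almost every $q\in\mathcal Q$ is Diophantine, and its only integral null vectors are those common to all of $\mathcal Q$.
\end{prop}

\begin{proof}
Let $q_0\in\mathcal Q$ be definite in the first case, and integral of signature $(2,2)$ in the second. If $k\in\ZZ^4$ is not a common null vector, the functional $q\mapsto q(k)$ has norm $\gtrsim1+|q_0(k)|$. Its kernel has measure zero. The integral of the series \eqref{dio} over a ball in $\mathcal Q$ is
\[ \lesssim\sum_{k\ne0}|k|^{-2-c}\,(1+|q_0(k)|)^{-1}. \]
This converges, by \eqref{count} in the second case.
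\end{proof}

\subsection{Neutral K\"ahler Ricci-flat metrics on complex tori}
Let $\omega$ be the K\"ahler form of a Ricci-flat indefinite metric on a complex $2$-torus. The logarithm of its volume density is pluriharmonic, hence constant. So $\omega$ and a suitably scaled holomorphic $2$-form make up a hypersymplectic structure. Here $q$ is the Hermitian form dual to the constant form in $[\omega]$. Applying Proposition \ref{ae} to the space of Hermitian forms, and then Theorem \ref{rigid}, we obtain

\begin{thm}\label{calabi}
On any complex $2$-torus, and for almost every indefinite constant $(1,1)$-form $\omega^0$, the only Ricci-flat K\"ahler metric in $[\omega^0]$ is the constant one. Equivalently, every smooth solution of \eqref{MA} is constant.
\end{thm}

The classes in which $q$ has an integral null vector are dense, and they do contain non-flat metrics. For the metric $|dz_1|^2-n|dz_2|^2$ on $(\CC/\ZZ[i])^2$, the form $q$ is proportional to $n(x_1^2+x_2^2)-x_3^2-x_4^2$. It is rational, and it has a nonzero integral null vector exactly when $n$ is a sum of two squares. This proves the assertion made in the introduction. For example, the class with $n=2$ contains an infinite-dimensional family of Ricci-flat metrics, while the class with $n=3$ contains only one.

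\subsection{A complete moduli space}
Let $k_1,k_2$ be part of a basis of $\ZZ^4$, and let $\mathcal Q$ consist of the forms vanishing on both. For almost every $q\in\mathcal Q$ of signature $(2,2)$, Theorem \ref{finite} applies with $m=2$. Write $\kappa=\kappa_{12}$. The system \eqref{system} says that the composite of $s$ with
\[ (s_1,s_2)\longmapsto\big(s_1-\kappa F_2'(s_2),\ s_2-\kappa F_1'(s_1)\big) \]
is the linear submersion $T\to(\RR/\ZZ)^2$ given by $k_1,k_2$. A solution $s$ is homotopic to that submersion and hence onto. So the displayed map must be a local diffeomorphism. Conversely, it is then a diffeomorphism, having degree one. The moduli space of \emph{all} hypersymplectic structures with these periods is therefore
\[ \big\{(F_1,F_2):\ \kappa^2F_1''(s_1)F_2''(s_2)<1\ \text{ for all }s_1,s_2\big\}\big/(\RR/\ZZ)^2, \]
where the $F_j$ are smooth periodic functions of mean zero and $(\RR/\ZZ)^2$ acts by translation.

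\section{Final comments and questions}

The results of \S2 and \S3 hold for all periods. Condition \eqref{dio} was used only through \eqref{tail}. We do not know whether Theorem \ref{rigid} remains true without it. Nor have we treated the irrational forms with infinitely many rational null directions.

For rational periods, Theorem \ref{torelli} gives a complete invariant but does not describe its range. The example in \S6.2 suggests that the range is cut out by nonlinear conditions. It would be interesting to know whether $\Rad$ is always smooth.

The intersection argument in Proposition \ref{tube} and the identity in Proposition \ref{stat} use dimension four. It is natural to ask for an analogue of Theorem \ref{calabi} on tori of dimension $4n$, and on the nilmanifolds of \cite{AD}, where the invariant structures would take the place of the flat ones.

\begin{thebibliography}{DGMY}

\bibitem[AS]{AS} J. Agler, M. Stankus, \emph{$m$-isometric transformations of Hilbert space, I}, Integral Equations Operator Theory 21 (1995), 383--429.

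\bibitem[AD]{AD} A. Andrada, I. Dotti, \emph{Double products and hypersymplectic structures on $\RR^{4n}$}, Comm. Math. Phys. 262 (2006), 1--16.

\bibitem[DGMY]{DGMY} J. Davidov, G. Grantcharov, O. Mushkarov, M. Yotov, \emph{Compact complex surfaces with geometric structures related to split quaternions}, Nuclear Phys. B 865 (2012), 330--352.

\bibitem[Do]{Do} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem[DM]{DM} M. Dunajski, L. Mason, \emph{Hyper-K\"ahler hierarchies and their twistor theory}, Comm. Math. Phys. 213 (2000), 641--672.

\bibitem[DW]{DW} M. Dunajski, S. West, \emph{Anti-self-dual conformal structures in neutral signature}, arXiv:math/0610280.

\bibitem[FP]{FP} E. Ferapontov, M. Pavlov, \emph{Hydrodynamic reductions of the heavenly equation}, Classical Quantum Gravity 20 (2003), 2429--2441.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Hypersymplectic quotients}, Acta Acad. Sci. Tauriensis 124, suppl. (1990), 169--180.

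\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

\bibitem[K]{K} H. Kamada, \emph{Neutral hyperk\"ahler structures on primary Kodaira surfaces}, Tsukuba J. Math. 23 (1999), 321--332.

\bibitem[Ko]{Ko} K. Kodaira, \emph{On the structure of compact complex analytic surfaces, I}, Amer. J. Math. 86 (1964), 751--798.

\bibitem[OV]{OV} H. Ooguri, C. Vafa, \emph{Geometry of $N=2$ strings}, Nuclear Phys. B 361 (1991), 469--518.

\bibitem[P]{P} J. Petean, \emph{Indefinite K\"ahler--Einstein metrics on compact complex surfaces}, Comm. Math. Phys. 189 (1997), 227--235.

\end{thebibliography}

\end{document}
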